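\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[a4paper,hmargin=30mm,vmargin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bR}{\mathbb R}
\newcommand{\Mn}{\mathbb M_n}
\newcommand{\Mnp}{\mathbb M_n^+}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\title[Sharp forms of the Aujla--Bourin inequality]{Sharp forms of the Aujla--Bourin inequality}
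\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 15A42; Secondary 15A18, 15A45, 05E10}
\keywords{Unitary orbit, Horn inequalities, singular values, monotone function, concave function}

\begin{document}

\begin{abstract}
Aouichaoui and Lee recently proved the double inequality
$0\leq f(A+B)-Uf(A)U^*\leq Vf(B)V^*$, with suitable unitaries $U,V$, for positive semidefinite matrices and nonnegative concave functions. We remove the concavity assumption and find the best upper bound: in each dimension, we determine all pairs of functions $g,f$, with $f(0)=0$, for which
\[
 0\leq g(A+B)-Ug(A)U^*\leq Vf(B)V^*
\]
can always be achieved. In addition,
(1) we extend this inequality to arbitrary matrices, with the same bound;
(2) we prove that, for nonnegative concave $f$ and arbitrary $A,B$, there are unitaries giving the equality
\[
 f(|A+B|)=U_1f(|A|)V_1+U_2f(|B|)V_2;
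\]
and (3) we show that the defect in the Aujla--Bourin inequality can be made to commute with $A+B$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Mn$ is the space of complex $n\times n$ matrices, $\Mnp$ is the set of positive semidefinite ones, and $I_n$ is the identity. The letters $U,V,W$, with or without subscripts, stand for unitary matrices. The vector $\lambda(T)$ lists the eigenvalues of a Hermitian matrix $T$ from largest to smallest. For $X\in\Mn$ we put
\[
 |X|=(X^*X)^{1/2},\qquad s(X)=\lambda(|X|).
\]
Thus $s(X)$ belongs to the cone $\cC_n=\{x\in\bR^n:x_1\geq\cdots\geq x_n\geq0\}$, whose integer points are the partitions with at most $n$ parts. Inequalities between vectors, functions of vectors, the maximum $x\vee z$ and the minimum $x\wedge z$ are all taken entrywise, and $\one=(1,\ldots,1)$. We use freely that $\lambda(S)\leq\lambda(T)$ is equivalent to $S\leq VTV^*$ for some $V$.

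Let $f:[0,\infty)\to[0,\infty)$ be concave and let $A,B\in\Mnp$. Aujla and Bourin~\cite{AB} showed that
\begin{equation}\label{eq:AB}
 f(A+B)\leq Uf(A)U^*+Vf(B)V^*
\end{equation}
for some $U,V$. Answering a question of Audenaert and Kittaneh~\cite{AK}, Aouichaoui and Lee~\cite[Theorem~4.2]{AL} improved this to
\begin{equation}\label{eq:AL}
 0\leq f(A+B)-Uf(A)U^*\leq Vf(B)V^*.
\end{equation}
We prove that an inequality of this kind holds for every nondecreasing function $g$:
\begin{equation}\label{eq:intro-main}
 0\leq g(A+B)-Ug(A)U^*\leq V\omega_n(B)V^*.
\end{equation}
Here $\omega_n(t)$ is the largest total increase of $g$ over $n$ nonoverlapping intervals of total length $t$. For concave $g$ it equals $g(t)-g(0)$, so that \eqref{eq:intro-main} contains \eqref{eq:AL}. Monotonicity of $g$ is necessary, and $\omega_n$ is the smallest function vanishing at $0$ that can appear on the right. This holds for each $g$ and each $n$.

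Positivity of the matrices can be removed as well. We show that, for arbitrary $A,B\in\Mn$, there are $P,Q\in\Mnp$ with
\[
 \lambda(P)=s(A)\wedge s(A+B),\qquad
 \lambda(P+Q)=s(A)\vee s(A+B),\qquad
 \lambda(Q)\leq s(B),
\]
and that this describes exactly how far a perturbation can move the singular values. Hence \eqref{eq:intro-main} extends to all matrices. One consequence is Audenaert's concave version of Mirsky's theorem~\cite{Aud}, now for every monotone function.

Thompson's triangle inequality~\cite{Thompson} and \eqref{eq:AB} give, for arbitrary matrices and nonnegative concave $f$,
\begin{equation}\label{eq:BU}
 f(|A+B|)\leq Uf(|A|)U^*+Vf(|B|)V^*;
\end{equation}
see Bourin and Uchiyama~\cite{BU} and the recent survey~\cite{BZ}. We prove that there is in fact an equality
\begin{equation}\label{eq:intro-equality}
 f(|A+B|)=U_1f(|A|)V_1+U_2f(|B|)V_2.
\end{equation}
So every relation satisfied by the singular values of $A$, $B$ and $A+B$ remains true when $f$ is applied to them. This was known for two families of linear inequalities, treated by Zhang and Qiu~\cite{ZQ} and by Audenaert~\cite{Aud}. Among nonnegative functions vanishing at $0$, only the concave ones satisfy \eqref{eq:intro-equality} when $n\geq2$.

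Finally, even for positive matrices and concave functions, \eqref{eq:AL} does not contain all the spectral information. We show that the difference of the two sides of \eqref{eq:AB} can be chosen to commute with $A+B$, with eigenvalues in the same order. This yields eigenvalue inequalities that do not follow from \eqref{eq:AL}.

Section~\ref{sec:monotone} proves \eqref{eq:intro-main} and its optimality. Section~\ref{sec:arbitrary} treats arbitrary matrices. The equality \eqref{eq:intro-equality} is established in Section~\ref{sec:equality}, and the defect in \eqref{eq:AB} is studied in Section~\ref{sec:defect}.

\section{The double inequality for monotone functions}
\label{sec:monotone}

We begin with the results on sums of Hermitian matrices that we need. Let $\cH_n$ be the set of triples $(\lambda(X),\lambda(Y),\lambda(X+Y))$ with $X,Y\in\Mn$ Hermitian. For $I=\{i_1<\cdots<i_\ell\}\subseteq\{1,\ldots,n\}$, put
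\[
 \tau(I)=(i_\ell-\ell,\ldots,i_1-1),\qquad \alpha(I)=\sum_{i\in I}\alpha_i .
\]
Three subsets $I,J,K$ of the same cardinality $\ell$, $1\leq\ell\leq n$, form a \emph{Horn triple} if the Littlewood--Richardson coefficient $c_{\tau(I),\tau(J)}^{\tau(K)}$ is positive. The \emph{Horn inequalities} for $(\alpha,\beta,\gamma)$ are the inequalities $\gamma(K)\leq\alpha(I)+\beta(J)$, one for each Horn triple.

\begin{enumerate}
\item[(H1)] A triple of nonincreasing vectors lies in $\cH_n$ if and only if it satisfies the Horn inequalities, with equality for $\ell=n$. In particular, $\cH_n$ is a rational polyhedral convex cone. A triple of partitions with at most $n$ parts lies in $\cH_n$ if and only if $c_{\alpha,\beta}^\gamma>0$. This is due to Klyachko~\cite{Klyachko} and Knutson and Tao~\cite{KT}; see~\cite{FultonSurvey}.

\item[(H2)] If $X,Y,Z$ are Hermitian and $(\lambda(X),\lambda(Y),\lambda(Z))$ satisfies the Horn inequalities, then $Z\leq UXU^*+VYV^*$ for some $U,V$~\cite[Theorem~1]{FultonMaj}.

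\item[(H3)] For Hermitian $X,Y$ and a Horn triple $(I,J,K)$ of cardinality $\ell$, there is an $\ell$-dimensional subspace $L$ on which the compressions satisfy
\[
 \lambda_m(X_L)\leq\lambda_{i_m}(X),\qquad
 \lambda_m(Y_L)\leq\lambda_{j_m}(Y),\qquad
 \lambda_m(X_L+Y_L)\geq\lambda_{k_m}(X+Y)
\]
for $1\leq m\leq\ell$. Any common point of the three Schubert varieties attached to the eigenvector flags has this property; see~\cite{FultonSurvey} and~\cite[Section~III]{Zhou}.

\item[(H4)] If $X,Z$ are Hermitian, $Y\geq0$, $\lambda(X)\leq\lambda(Z)$ and $Z\leq U_0XU_0^*+V_0YV_0^*$, then $0\leq Z-UXU^*\leq VYV^*$ for some $U,V$. This is~\cite[Lemma~4.1]{AL}, which rests on a lemma of Buch. It is stated there for $X,Z\geq0$, and the present form follows by adding a multiple of $I_n$ to both.
\end{enumerate}

\begin{definition}
For a nondecreasing function $g:[0,\infty)\to\bR$ and $t\geq0$, let
\[
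 \omega_n(t)=\sup\sum_{i=1}^n\bigl(g(b_i)-g(a_i)\bigr),
\]
where the supremum runs over all real numbers satisfying
\begin{equation}\label{eq:interlace}
 b_1\geq a_1\geq b_2\geq a_2\geq\cdots\geq b_n\geq a_n\geq0,
 \qquad \sum_{i=1}^n(b_i-a_i)=t.
\end{equation}
\end{definition}

Clearly $\omega_n(0)=0$, and $\omega_n$ is nondecreasing because $b_1$ can always be increased. If $g$ is concave, moving an interval to the left does not decrease the increment of $g$ over it, so $\omega_n(t)=g(t)-g(0)$. If $g$ has Lipschitz constant $c$, then $\omega_n(t)\leq ct$. In general $\omega_n$ may be infinite. For given matrices, however, one may first make $g$ constant to the right of the spectra involved, and then $\omega_n$ is bounded.

\begin{lemma}\label{lem:trace}
Let $g$ be nondecreasing with $\omega_n$ finite, and let $X,Y\in\mathbb M_\ell^+$ with $\ell\leq n$. Then
\[
 \Tr g(X+Y)\leq\Tr g(X)+\Tr\omega_n(Y).
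\]
\end{lemma}

\begin{proof}
Suppose that $Y$ has rank one and trace $t$. By the interlacing theorem, the vectors $a=\lambda(X)$ and $b=\lambda(X+Y)$, completed by zeros, satisfy \eqref{eq:interlace}. Hence $\Tr g(X+Y)-\Tr g(X)\leq\omega_n(t)$. In general, write $Y=\sum_j\lambda_j(Y)E_j$ with rank-one projections $E_j$, and add these terms to $X$ one at a time.
\end{proof}

The passage from a trace inequality to Horn inequalities by means of (H3), used in the next proof, is the lifting method of Zhou~\cite{Zhou}.

\begin{theorem}\label{thm:main}
Fix $n\geq1$ and functions $g:[0,\infty)\to\bR$ and $f:[0,\infty)\to[0,\infty)$. Consider the following statements.
\begin{enumerate}
\item[(i)] For all $A,B\in\Mnp$, there are unitaries $U,V\in\Mn$ such that
\begin{equation}\label{eq:main}
 0\leq g(A+B)-Ug(A)U^*\leq Vf(B)V^*.
\end{equation}
\item[(ii)] The function $g$ is nondecreasing, and $\omega_n\leq f$.
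\end{enumerate}
Then \textup{(ii)} implies \textup{(i)}. If $f(0)=0$, the two statements are equivalent.
\end{theorem}

\begin{proof}
Assume (ii), and let $\alpha,\beta,\gamma$ be the eigenvalue vectors of $A,B,A+B$. As $g$ and $\omega_n$ are nondecreasing, those of $g(A),\omega_n(B),g(A+B)$ are $g(\alpha),\omega_n(\beta),g(\gamma)$. Given a Horn triple $(I,J,K)$, choose $L$ as in (H3). By Lemma~\ref{lem:trace},
\begin{align*}
 \sum_{k\in K}g(\gamma_k)
 &\leq\Tr g(A_L+B_L)\\
 &\leq\Tr g(A_L)+\Tr\omega_n(B_L)\\
 &\leq\sum_{i\in I}g(\alpha_i)+\sum_{j\in J}\omega_n(\beta_j).
\end{align*}
Thus (H2) gives $g(A+B)\leq U_0g(A)U_0^*+V_0\omega_n(B)V_0^*$. Since $\alpha\leq\gamma$, we have $g(\alpha)\leq g(\gamma)$, and (H4) yields \eqref{eq:main} with $\omega_n(B)$ in place of $f(B)$. It remains to note that $\omega_n(B)\leq f(B)$.

Now assume (i) and $f(0)=0$. For $0\leq a\leq b$, the choice $A=aI_n$, $B=(b-a)I_n$ shows that $g(a)\leq g(b)$. Let $(a_i)$ and $(b_i)$ satisfy \eqref{eq:interlace} with $t>0$, and let $A=\diag(a_1,\ldots,a_n)$. By the converse of the interlacing theorem~\cite[Section~4.3]{HJ}, there is $B\geq0$ of rank one such that $\lambda(A+B)=(b_1,\ldots,b_n)$. Necessarily $\Tr B=t$. The trace of \eqref{eq:main} gives
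\[
 \sum_{i=1}^n\bigl(g(b_i)-g(a_i)\bigr)\leq\Tr f(B)=f(t),
\]
whence $\omega_n(t)\leq f(t)$.
\end{proof}

The theorem also applies to perturbations of indefinite sign.

\begin{corollary}\label{cor:ando}
Let $g$ be nondecreasing with $\omega_n$ finite. For all $X,Y\in\Mnp$, there are unitaries $U,V$ such that
\begin{equation}\label{eq:ando}
 \bigl|g(X)-Ug(Y)U^*\bigr|\leq V\omega_n(|X-Y|)V^*.
\end{equation}
\end{corollary}

\begin{proof}
Let $P$ and $Q$ be the positive and negative parts of $X-Y$, so that $X+Q=Y+P$. Two applications of Theorem~\ref{thm:main} give
\[
 U_1g(X)U_1^*+Q'=g(X+Q)=U_2g(Y)U_2^*+P',
\]
where $P',Q'\geq0$, $\lambda(P')\leq\omega_n(\lambda(P))$ and $\lambda(Q')\leq\omega_n(\lambda(Q))$. With $U=U_1^*U_2$, the matrix $D=g(X)-Ug(Y)U^*$ is unitarily equivalent to $P'-Q'$. Its positive and negative parts therefore satisfy $\lambda(D_+)\leq\lambda(P')$ and $\lambda(D_-)\leq\lambda(Q')$. Now $s(D)$ consists of the $n$ largest entries of $(\lambda(D_+),\lambda(D_-))$, and $s(X-Y)$ consists of the $n$ largest entries of $(\lambda(P),\lambda(Q))$. Hence $s(D)\leq\omega_n(s(X-Y))$.
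\end{proof}

\begin{remark}
For concave $g$, \eqref{eq:ando} is a unitary orbit counterpart of Ando's norm inequality for operator monotone functions~\cite{Ando}, which itself fails for general concave functions~\cite{AA}. By translation, the corollary extends to Hermitian $X,Y$ and nondecreasing functions on $\bR$, the intervals in \eqref{eq:interlace} being then allowed anywhere in $\bR$. For instance,
\[
 \bigl|\arctan X-U(\arctan Y)U^*\bigr|\leq2V\arctan\bigl(\tfrac12|X-Y|\bigr)V^*,
\]
and $|g(X)-Ug(Y)U^*|\leq V|X-Y|V^*$ for every nondecreasing $g$ with Lipschitz constant $1$.
\end{remark}

\section{Arbitrary matrices}
\label{sec:arbitrary}

Let $\cS_n$ be the set of triples $(s(A),s(B),s(A+B))$ with $A,B\in\Mn$. For $x\in\cC_n$, put $\widehat x=(x_1,\ldots,x_n,-x_n,\ldots,-x_1)$. Two descriptions of $\cS_n$ are known. Let $x,y,z\in\cC_n$.

\begin{enumerate}
\item[(S1)] $(x,y,z)\in\cS_n$ if and only if $(\widehat x,\widehat y,\widehat z)\in\cH_{2n}$; see~\cite[Theorem~15]{FultonSurvey}. Hence $\cS_n$ is a rational polyhedral convex cone.
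\item[(S2)] $(x,y,z)\in\cS_n$ if and only if there are $p,q,r\in\cC_n$ such that
\begin{equation}\label{eq:tripod}
 (p,q,x),\ (q,r,y),\ (r,p,z)\in\cH_n.
\end{equation}
\end{enumerate}

Statement (S2) is a form of a theorem of Gao, Orelowitz, Ressayre and Yong on Newell--Littlewood numbers~\cite[Theorem~1.1 and Section~3.1]{GORY}. For rational triples, they show that \eqref{eq:tripod} is solvable exactly when $\widehat x,\widehat y,\widehat z$ are the spectra of three Hermitian matrices in $\mathfrak{sp}(2n,\mathbb C)$ with sum zero. By Belkale and Kumar~\cite{BK}, this is equivalent to $(\widehat x,\widehat y,\widehat z)\in\cH_{2n}$. Both conditions in (S2) define rational polyhedral cones, so the equivalence extends to real triples.

\begin{lemma}\label{lem:skew}
Let $x,y,z\in\cC_n$, and put $\kappa=x\wedge z$ and $\nu=x\vee z$. Write $(y,0)$ for $y$ followed by $n$ zeros.
\begin{enumerate}
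\item If $(\widehat x,(y,0),\widehat x\vee\widehat z)\in\cH_{2n}$, then $(\kappa,y,\nu)\in\cH_n$.
\item If $(\kappa,y,\nu)\in\cH_n$, then $(x,y,z)\in\cS_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Once we prescribe, for each $i$, one of the inequalities $x_i\leq z_i$ or $x_i\geq z_i$, each hypothesis defines a rational polyhedral cone of triples $(x,y,z)$. Rational points are dense in such a cone, and the conclusions are closed and homogeneous. We may therefore assume that $x,y,z$ are partitions.

Let $S_{\nu/\kappa}=\sum_\mu c_{\kappa,\mu}^\nu S_\mu$ be the skew Schur function, that is, the generating function of the semistandard fillings of the diagram $\nu/\kappa$. This diagram is the disjoint union of $z/\kappa$ and $x/\kappa$. A row or column meets $z/\kappa$ only if it is longer in $z$ than in $x$, and it meets $x/\kappa$ only if it is longer in $x$ than in $z$. The two pieces thus have no common row or column and can be filled independently, so
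\begin{equation}\label{eq:product}
 S_{\nu/\kappa}=S_{z/\kappa}\,S_{x/\kappa}.
\end{equation}

(1) We have $\widehat x\vee\widehat z=(\nu_1,\ldots,\nu_n,-\kappa_n,\ldots,-\kappa_1)$. Add an integer $N\geq\nu_1$ to all entries of $\widehat x$ and $\widehat x\vee\widehat z$, obtaining partitions $\xi\leq\zeta$. The first $n$ rows of $\zeta/\xi$ form a translate of $\nu/x=z/\kappa$, lying in columns of index greater than $N$. The last $n$ rows form the image of $x/\kappa$ under a half-turn, lying in columns of index at most $N$. A half-turn does not change a skew Schur function~\cite[Exercise~7.56]{Stanley}. Hence $S_{\zeta/\xi}=S_{\nu/\kappa}$ by \eqref{eq:product}, and $c_{\kappa,y}^\nu=c_{\xi,y}^\zeta$. The latter is positive by (H1), and (H1) then gives the conclusion.

(2) By \eqref{eq:product},
\[
 0<c_{\kappa,y}^\nu=\sum_{q,r}c_{\kappa,q}^x\,c_{q,r}^y\,c_{r,\kappa}^z .
\]
A nonzero term gives a solution of \eqref{eq:tripod} with $p=\kappa$, and (S2) applies.
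\end{proof}

\begin{theorem}\label{thm:reduction}
For $x,y,z\in\cC_n$, the following are equivalent.
\begin{enumerate}
\item[(a)] There are $A,B\in\Mn$ with $s(A)=x$, $s(A+B)=z$ and $s(B)\leq y$.
\item[(b)] There are $P,Q\in\Mnp$ with $\lambda(P)=x\wedge z$, $\lambda(P+Q)=x\vee z$ and $\lambda(Q)\leq y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:skew}(2) shows that (b) implies (a). Assume (a), and set
\[
 \widehat A=\begin{bmatrix}0&A\\A^*&0\end{bmatrix},\qquad
 \widehat B=\begin{bmatrix}0&B\\B^*&0\end{bmatrix}.
\]
Then $\lambda(\widehat A)=\widehat x$ and $\lambda(\widehat A+\widehat B)=\widehat z$, while the positive part $\widehat B_+$ has eigenvalues $(s(B),0)$. The matrix $\widehat A+\widehat B_+$ dominates both $\widehat A$ and $\widehat A+\widehat B$. Consequently $Z=\diag(\widehat x\vee\widehat z)$ satisfies
\[
 Z\leq W(\widehat A+\widehat B_+)W^*
\]
for some $W$. Also $\lambda(\widehat A)\leq\lambda(Z)$. By (H4), $Z=U\widehat AU^*+D$ with $D\geq0$ and $\lambda(D)\leq(y,0)$. Thus $\lambda(D)=(y',0)$ for some $y'\in\cC_n$ with $y'\leq y$. Lemma~\ref{lem:skew}(1) gives $(x\wedge z,y',x\vee z)\in\cH_n$, which is (b).
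\end{proof}

We can now state the double inequality with no assumption on the matrices.

\begin{theorem}\label{thm:arbitrary}
Let $g$ be nondecreasing with $\omega_n$ finite, and let $A,B\in\Mn$. Put
\[
 T_{\min}=\diag\bigl(s(A)\wedge s(A+B)\bigr),\qquad
 T_{\max}=\diag\bigl(s(A)\vee s(A+B)\bigr).
\]
There are unitaries $U,V$ such that
\begin{equation}\label{eq:arbitrary}
 0\leq g(T_{\max})-Ug(T_{\min})U^*\leq V\omega_n(|B|)V^*.
\end{equation}
If $g\geq0$, there are also unitaries $U_1,V_1,W_1$ such that
\begin{equation}\label{eq:arbitrary2}
 \bigl|\,g(|A+B|)-U_1g(|A|)W_1\bigr|\leq V_1\omega_n(|B|)V_1^*.
\end{equation}
\end{theorem}

\begin{proof}
Let $x,y,z$ be the singular value vectors of $A,B,A+B$, and take $P,Q$ from Theorem~\ref{thm:reduction}. Then $P$ and $P+Q$ are unitarily equivalent to $T_{\min}$ and $T_{\max}$, and $\omega_n(\lambda(Q))\leq\omega_n(y)$. So \eqref{eq:arbitrary} follows from Theorem~\ref{thm:main} applied to $P,Q$.

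Let $g\geq0$. Since $g$ commutes with $\wedge$ and $\vee$, \eqref{eq:arbitrary} says that the triple $(g(x),\omega_n(y),g(z))$ satisfies condition (b) of Theorem~\ref{thm:reduction}. Hence there are $A',B'$ with $s(A')=g(x)$, $s(A'+B')=g(z)$ and $s(B')\leq\omega_n(y)$. After multiplying on both sides by unitaries, we may assume that $A'+B'=g(|A+B|)$. Then $A'=U_1g(|A|)W_1$ for some $U_1,W_1$, and \eqref{eq:arbitrary2} follows.
\end{proof}

For $A,B\geq0$, the matrices $T_{\min}$ and $T_{\max}$ are unitarily equivalent to $A$ and $A+B$. Thus \eqref{eq:arbitrary} reduces to \eqref{eq:intro-main}, and its bound is again optimal. In \eqref{eq:arbitrary2} one cannot require $W_1=U_1^*$, even for $g(t)=t$. Indeed, if $A=I_2$ and $B=\bigl[\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\bigr]$, then $|A+B|-I_2$ is invertible, whereas $B$ has rank one.

\begin{remark}
Lidskii's theorem and \eqref{eq:arbitrary} give the weak majorization
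\[
 \bigl|g(s(A+B))-g(s(A))\bigr|\prec_w\omega_n(s(B)).
\]
For concave $g$ this is Audenaert's theorem~\cite[Theorem~1]{Aud}. His Theorem~3, which allows singular values of $A$ and of $A+B$ to be exchanged in certain Thompson--Freede inequalities, is a forerunner of Theorem~\ref{thm:reduction}.
\end{remark}

\section{Equality form of the triangle inequality for concave functions}
\label{sec:equality}

A nonnegative concave function $f$ on $[0,\infty)$ is nondecreasing. Given points $0=t_0<t_1<\cdots<t_N$, the slopes $m_j$ of its chords over $[t_{j-1},t_j]$ are therefore nonnegative and nonincreasing. With $m_{N+1}=0$ we have, at each of these points,
\begin{equation}\label{eq:hooks}
 f(t)=f(0)+\sum_{j=1}^N(m_j-m_{j+1})\min\{t,t_j\}.
\end{equation}
As in~\cite{Aud}, this reduces our problem to the truncations $x\wedge t:=x\wedge t\one$. We handle them by means of modules over $\cO=\mathbb C[[\pi]]$.

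For a partition $\mu$, put $\Delta_\mu=\diag(\pi^{\mu_1},\ldots,\pi^{\mu_n})$ and let $M_\mu=\bigoplus_i\cO/\pi^{\mu_i}\cO$ be its cokernel. Every $\cO$-module of finite length is isomorphic to one $M_\mu$, and $\mu$ is called its \emph{type}. The type of a submodule or quotient of $M_\mu$ has no more nonzero parts than $\mu$. By the theorem of Green and Klein (see~\cite{Klein} and~\cite[Section~2]{FultonSurvey}) and (H1), we have the following.

\begin{enumerate}
\item[(M)] For partitions $\alpha,\beta,\gamma$ with at most $n$ parts, $(\alpha,\beta,\gamma)\in\cH_n$ if and only if there is an exact sequence $0\to M_\alpha\to M_\gamma\to M_\beta\to0$.
\end{enumerate}

\noindent
The extensions of $M_\beta$ by $M_\alpha$ are exactly the cokernels of the matrices
$\bigl[\begin{smallmatrix}\Delta_\alpha&u\\0&\Delta_\beta\end{smallmatrix}\bigr]$,
where $u$ is an $n\times n$ matrix over $\cO$. Longer exact sequences have been related to Horn type inequalities by Chindris~\cite{Chindris}.

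For $\mu\in\bR^n$, let $\mu^{(2)}\in\bR^{2n}$ be obtained by repeating each entry twice. For $\mu\in\bR^{2n}$, define $\mu^\flat\in\bR^n$ by $\mu_i^\flat=(\mu_{2i-1}+\mu_{2i})/2$.

\begin{lemma}\label{lem:flat}
If $(\alpha,\beta,\gamma)\in\cH_{2n}$, then $(\alpha^\flat,\beta^\flat,\gamma^\flat)\in\cH_n$.
\end{lemma}

\begin{proof}
For $I\subseteq\{1,\ldots,n\}$, let $\widetilde I=\{2i-1,2i:i\in I\}$. Then $\tau(\widetilde I)=2\tau(I)^{(2)}$ and $\alpha(\widetilde I)=2\alpha^\flat(I)$. If $(I,J,K)$ is a Horn triple, then by (H1) the partitions $\tau(I),\tau(J),\tau(K)$ are the spectra of some Hermitian matrices $X,Y,X+Y$. The matrices $2(X\oplus X)$ and $2(Y\oplus Y)$ show, again by (H1), that $(\widetilde I,\widetilde J,\widetilde K)$ is a Horn triple. So the Horn inequalities and the trace equality pass from $(\alpha,\beta,\gamma)$ to $(\alpha^\flat,\beta^\flat,\gamma^\flat)$.
\end{proof}

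The homology of an endomorphism $d$ with $d^2=0$ is $\ker d/\operatorname{im}d$.

\begin{lemma}\label{lem:homology}
Let $d$ be an endomorphism of $\cO^{2N}$ with $d^2=0$ and Smith normal form $\diag(\pi^{\mu_1},\ldots,\pi^{\mu_N},0,\ldots,0)$, and let $t\geq1$ be an integer. The homology of $d$ acting on $(\cO/\pi^t\cO)^{2N}$ is isomorphic to $M_{\mu\wedge t}\oplus M_{\mu\wedge t}$.
\end{lemma}

\begin{proof}
The kernel of $d$ is a direct summand of rank $N$ and contains the image. Choose a complement, and then bases of the two summands in which
$d=\bigl[\begin{smallmatrix}0&\Delta_\mu\\0&0\end{smallmatrix}\bigr]$.
Modulo $\pi^t$, the homology is the direct sum of the cokernel and the kernel of $\Delta_\mu$ on $(\cO/\pi^t\cO)^N$. Each is isomorphic to $M_{\mu\wedge t}$.
\end{proof}

\begin{proposition}\label{prop:truncation}
If $(x,y,z)\in\cS_n$ and $t>0$, then $(x\wedge t,y\wedge t,z\wedge t)\in\cS_n$.
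\end{proposition}

\begin{proof}
Take $p,q,r$ as in (S2). The solutions $(p,q,r,x,y,z)$ of \eqref{eq:tripod} form a rational polyhedral cone, and $\cS_n$ is a closed cone. By density and scaling, we may assume that all six vectors are partitions and that $t$ is a positive integer. By (M), there are matrices $u,v,w$ over $\cO$ such that
\[
 G_x=\begin{bmatrix}\Delta_p&u\\0&\Delta_q\end{bmatrix},\qquad
 G_y=\begin{bmatrix}\Delta_q&v\\0&\Delta_r\end{bmatrix},\qquad
 G_z=\begin{bmatrix}\Delta_r&w\\0&\Delta_p\end{bmatrix}
\]
have cokernels of types $x,y,z$. Define three endomorphisms of $(\cO^n)^4$ by
\begin{align*}
 d_x\xi&=(\Delta_p\xi_3+u\xi_4,\ \Delta_q\xi_4,\ 0,\ 0),\\
 d_y\eta&=(\Delta_q\eta_3+v\eta_4,\ \Delta_r\eta_4,\ 0,\ 0),\\
 \phi\xi&=(\xi_2,\ w\xi_3,\ \xi_4,\ 0).
\end{align*}
Then $d_x^2=d_y^2=0$ and $\phi d_x\xi=d_y\phi\xi=(\Delta_q\xi_4,0,0,0)$. Hence the mapping cone
\[
 d_z(\eta,\xi)=(d_y\eta+\phi\xi,\ -d_x\xi)
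\]
on $(\cO^n)^8$ also has square zero.

The matrices $d_x$ and $d_y$ are equivalent over $\cO$ to $G_x\oplus0_{2n}$ and $G_y\oplus0_{2n}$. Three components of $d_z(\eta,\xi)$ vanish, and the other five are
\[
 \xi_2+\Delta_q\eta_3+v\eta_4,\qquad
 \Delta_r\eta_4+w\xi_3,\qquad
 \xi_4,\qquad
 -\Delta_p\xi_3-u\xi_4,\qquad
 -\Delta_q\xi_4 .
\]
Take the first as a new variable in place of $\xi_2$, use the third to remove $\xi_4$ from the last two, and change the sign of the fourth. This shows that $d_z$ is equivalent to $I_{2n}\oplus G_z\oplus0_{4n}$, with $G_z$ acting on $(\eta_4,\xi_3)$. By Lemma~\ref{lem:homology}, the homologies $H_x,H_y,H_z$ of $d_x,d_y,d_z$ modulo $\pi^t$ have types
\[
 (x\wedge t)^{(2)},\qquad(y\wedge t)^{(2)},\qquad(z\wedge t)^{(2)}.
\]

Modulo $\pi^t$, the vectors $(\eta,0)$ form a submodule on which $d_z$ acts as $d_y$, and $d_z$ acts on the quotient as $-d_x$. The associated homology sequence is the periodic exact sequence
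\[
 \cdots\longrightarrow H_z\longrightarrow H_x\longrightarrow H_y\longrightarrow H_z\longrightarrow H_x\longrightarrow\cdots.
\]
Let $p',q',r'$ be the types of the images of $H_z\to H_x$, $H_x\to H_y$ and $H_y\to H_z$. Each has at most $2n$ parts. Exactness and (M) give
\[
 \bigl(p',q',(x\wedge t)^{(2)}\bigr),\
 \bigl(q',r',(y\wedge t)^{(2)}\bigr),\
 \bigl(r',p',(z\wedge t)^{(2)}\bigr)\in\cH_{2n}.
\]
By Lemma~\ref{lem:flat}, the vectors $(p')^\flat,(q')^\flat,(r')^\flat$ solve \eqref{eq:tripod} for $(x\wedge t,y\wedge t,z\wedge t)$. We conclude by (S2).
\end{proof}

\begin{theorem}\label{thm:equality}
Let $f:[0,\infty)\to[0,\infty)$ be concave and let $A_1,\ldots,A_m\in\Mn$. There are unitaries $U_j,V_j\in\Mn$ such that
\begin{equation}\label{eq:equality}
 f\bigl(|A_1+\cdots+A_m|\bigr)=\sum_{j=1}^mU_jf(|A_j|)V_j .
\end{equation}
Conversely, let $n\geq2$ and let $f$ be any nonnegative function on $[0,\infty)$ with $f(0)=0$. If \eqref{eq:equality} can be achieved for all pairs $A_1,A_2\in\Mnp$, then $f$ is concave.
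\end{theorem}

\begin{proof}
By induction, it suffices to treat $m=2$. Let $x,y,z$ be the singular value vectors of $A_1,A_2,A_1+A_2$, and use \eqref{eq:hooks} with points $t_j$ that include all their entries. This writes $(f(x),f(y),f(z))$ as a nonnegative combination of $(\one,\one,\one)$ and the triples $(x\wedge t_j,y\wedge t_j,z\wedge t_j)$. The first lies in $\cS_n$ because $1=e^{i\pi/3}+e^{-i\pi/3}$, and the others do by Proposition~\ref{prop:truncation}. Since $\cS_n$ is a convex cone, there are matrices $A_1',A_2'$ with
\[
 s(A_1')=f(x),\qquad s(A_2')=f(y),\qquad s(A_1'+A_2')=f(z).
\]
The singular value decomposition now gives \eqref{eq:equality}.

For the converse, let $a,b\geq0$. There are $A_1,A_2\in\Mnp$ of rank at most one, both of trace $(a+b)/2$, whose sum has eigenvalues $a,b,0,\ldots,0$; one only has to adjust the angle between their ranges. The triangle inequality for the trace norm, applied to \eqref{eq:equality}, gives
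\[
 f(a)+f(b)\leq2f\Bigl(\frac{a+b}2\Bigr).
\]
A midpoint concave function that is bounded below is concave.
\end{proof}

\begin{remark}
Thompson's inequality, applied to \eqref{eq:equality}, returns \eqref{eq:BU}. More generally, Theorem~\ref{thm:equality} transfers to concave functions every inequality for the singular values of a sum, including those in which all three matrices contribute terms of both signs. For example, $(\{1,3,5\},\{1,2,4\},\{1,4,5\})$ is a Horn triple. By (S1), for $A,B\in\mathbb M_3$ the vectors $x=f(s(A))$, $y=f(s(B))$ and $z=f(s(A+B))$ satisfy
\[
 z_1-z_2-z_3\leq(x_1-x_2+x_3)+(y_1+y_2-y_3).
\]
\end{remark}

\section{The defect in the Aujla--Bourin inequality}
\label{sec:defect}

We return to $A,B\in\Mnp$ and a nonnegative concave function $f$. The \emph{defect} of a pair of unitaries $U,V$ is
\[
 R=Uf(A)U^*+Vf(B)V^*-f(A+B).
\]
In these terms, \eqref{eq:AL} says that some pair has $0\leq R\leq Vf(B)V^*$. By~\cite[Proposition~4.4]{AL}, one cannot in general have $R\leq Uf(A)U^*$ for the same pair. The next theorem shows that the two bounds can nevertheless be reached by defects with the same spectrum, and that this spectrum has a further property.

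\begin{theorem}\label{thm:defect}
Let $A,B\in\Mnp$ and let $f:[0,\infty)\to[0,\infty)$ be concave. There is $\rho\in\cC_n$ such that each of the following conditions holds for some pair $U,V$ whose defect satisfies $\lambda(R)=\rho$:
\begin{enumerate}
\item[(a)] $R\leq Vf(B)V^*$;
\item[(b)] $R\leq Uf(A)U^*$;
\item[(c)] $R$ commutes with $A+B$, and $\lambda(f(A+B)+R)=\lambda(f(A+B))+\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cD_n$ be the set of $(x,y,z)\in\cC_n^3$ for which there are $\rho,p,q\in\cC_n$ with
\begin{equation}\label{eq:five}
 (x,y,z+\rho),\quad(x,q,z),\quad(q,\rho,y),\quad(\rho,p,x),\quad(p,y,z)\ \in\cH_n.
\end{equation}
It is a linear image of a polyhedral cone, hence a closed convex cone. It contains $(\one,\one,\one)$, as we see by taking $\rho=\one$ and $p=q=0$.

Let $\alpha,\beta,\gamma$ be the eigenvalue vectors of $A,B,A+B$. We claim that, for $t>0$, the triple $(x,y,z)=(\alpha\wedge t,\beta\wedge t,\gamma\wedge t)$ lies in $\cD_n$. By density and scaling, we may assume that $\alpha,\beta,\gamma$ are partitions and $t$ is an integer. By (M), the first of the two matrices
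\[
 \begin{bmatrix}\Delta_\alpha&u\\0&\Delta_\beta\end{bmatrix},\qquad
 \begin{bmatrix}\Delta_x&u\\0&\Delta_y\end{bmatrix}
\]
has cokernel $M_\gamma$ for some $u$. Let $E$ be the cokernel of the second, and let $\mu$ be its type. There is an exact sequence $0\to M_x\to E\to M_y\to0$. The two matrices agree modulo $\pi^t$, so $E/\pi^tE\cong M_\gamma/\pi^tM_\gamma$, that is, $\mu\wedge t=z$. Hence $\mu$ has at most $n$ parts and $\mu=z+\rho$, where $\rho$ is the type of $\pi^tE$. This gives the first relation in \eqref{eq:five}.

Let $E'$ be the kernel of multiplication by $\pi^t$ on $E$; it has type $z$. Since $\pi^t$ annihilates $M_x$ and $M_y$, the snake lemma gives an exact sequence
\[
 0\longrightarrow M_x\longrightarrow E'\longrightarrow M_y
 \overset{\partial}{\longrightarrow}M_x\longrightarrow E/\pi^tE
 \longrightarrow M_y\longrightarrow0,
\]
and the image of $\partial$ is $\pi^tE$. Let $q$ and $p$ be the types of the kernel and cokernel of $\partial$. Exactness at the four middle terms and (M) give the remaining relations in \eqref{eq:five}. The claim is proved.

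By \eqref{eq:hooks} and convexity, \eqref{eq:five} is solvable for $(x,y,z)=(f(\alpha),f(\beta),f(\gamma))$. The relation $(x,q,z)\in\cH_n$ gives $f(A+B)=Uf(A)U^*+Q$ with $\lambda(Q)=q$. The relation $(q,\rho,y)\in\cH_n$ then gives $Q+R=Vf(B)V^*$ with $\lambda(R)=\rho$. This $R$ is the defect of $U,V$, and (a) holds. The last two relations give (b) in the same way.

For (c), choose an orthonormal basis in which $A+B=\diag(\gamma)$, and put $R=\diag(\rho)$. Then $f(A+B)+R=\diag(z+\rho)$, which has the form $Uf(A)U^*+Vf(B)V^*$ by the first relation in \eqref{eq:five}.
\end{proof}

\begin{corollary}\label{cor:spread}
Let $x,y,z$ be the eigenvalue vectors of $f(A),f(B),f(A+B)$, and let $\delta=\Tr f(A)+\Tr f(B)-\Tr f(A+B)$. Then
\begin{equation}\label{eq:spread}
 z_1-z_n\leq(x_1-x_n)+(y_1-y_n)
\end{equation}
and, for $1\leq\ell\leq n$,
\[
 \sum_{j=1}^\ell z_j+\frac{\ell}{n}\,\delta\leq\sum_{j=1}^\ell(x_j+y_j).
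\]
\end{corollary}

\begin{proof}
Apply the inequalities of Weyl and Ky Fan to $(x,y,z+\rho)\in\cH_n$. Since $\rho$ is nonincreasing with sum $\delta$, we have $\rho_1\geq\rho_n$ and $\rho_1+\cdots+\rho_\ell\geq\ell\delta/n$.
\end{proof}

\begin{remark}
The matrices $X=Y=I_2$ and $Z=\diag(2,1)$ satisfy both $0\leq Z-X\leq Y$ and $0\leq Z-Y\leq X$, but their spectra violate \eqref{eq:spread}. So condition \textup{(c)} is not a formal consequence of \eqref{eq:AL}. Unlike Theorems~\ref{thm:main}, \ref{thm:reduction} and~\ref{thm:equality}, Theorem~\ref{thm:defect} comes with no converse: we do not claim that it accounts for all linear inequalities between the eigenvalues of $f(A)$, $f(B)$ and $f(A+B)$.
\end{remark}

\end{document}
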